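\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}
\title{A capacitary characterization of initial traces\\
for porous medium and fast diffusion equations\\ with source or absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the initial traces of nonnegative solutions to
$\partial_tu=\Delta u^m+u^p$ for all $m>0$ and $p>\max\{1,m\}$.
One capacitary inequality is necessary and, with a smaller constant, sufficient
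for solvability on a given time interval.
The same capacity determines exactly which Radon measures are initial data for
$\partial_tu=\Delta u^m-u^p$.
It depends on $m$ and $p$ only through $p-m$.
\end{abstract}

\noindent{\it MSC:} 35K59, 35K65, 35K67, 35A01, 31C15

\section{Introduction}
We consider the nonlinear diffusion equation with a source term
\begin{equation}\tag{E}\label{E}
\partial_tu=\Delta u^m+u^p,\quad u\ge0\quad\mbox{in}\quad S_T:=\R^N\times(0,T),
\end{equation}
where $N\ge1$, $m>0$, $p>\max\{1,m\}$, and $T\in(0,\infty]$.
Let $\M$ be the set of nonnegative Radon measures on $\R^N$.
Our aim is to decide which $\mu\in\M$ occur as initial traces of solutions to \eqref{E},
that is, for which $\mu$ the Cauchy problem
\begin{equation}\tag{P}\label{P}
\partial_tu=\Delta u^m+u^p\quad\mbox{in}\quad S_T,\qquad u(\cdot,0)=\mu
\end{equation}
is solvable. We answer the same question for the problem with absorption
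\begin{equation}\tag{P'}\label{PA}
\partial_tu=\Delta u^m-u^p\quad\mbox{in}\quad S_T,\qquad u(\cdot,0)=\mu.
\end{equation}

For diffusion alone the question is classical; see \cite{AC,BCP} for $m>1$ and \cite{HP} for $m<1$.
With a nonlinear term it is well understood when $m=1$.
Baras and Pierre gave a dual criterion for \eqref{P} in \cite{BP85}
and a capacitary criterion for \eqref{PA} in \cite{BP84}.
See \cite{DP,HI18,N} for further results on \eqref{P} with $m=1$,
and \cite{HI24} for the Cauchy--Dirichlet problem.

For $m\ne1$ the study of \eqref{P} with measure data goes back to Andreucci and DiBenedetto \cite{AD}.
The closest results that we know are those of Ishige, Miyake, and Sato \cite{IMS1,IMS2}.
Set $p_m:=m+2/N$. The known results take the following form.
\begin{itemize}
\item[(A)] The initial trace of a solution to \eqref{E} in $S_1$ satisfies, for $0<\rho<1$,
$$
\sup_{x\in\R^N}\mu(B(x,\rho))\le
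\begin{cases}
C\rho^{N-\frac2{p-m}}&\mbox{if }p\ne p_m,\\
C[\log(e+\rho^{-1})]^{-\frac N2}&\mbox{if }p=p_m.
\end{cases}
$$
\item[(B)] For $p<p_m$, problem \eqref{P} is locally solvable if $\sup_x\mu(B(x,1))<\infty$.
For $p\ge p_m$, it is locally solvable if $\mu$ is a function which is small
in a suitable Morrey space or in a logarithmic variant of it.
\item[(C)] A Dirac mass is admissible for \eqref{PA} only if $p<p_m$ (see \cite{BF,KP}).
Partial results in terms of capacities are given in \cite{BN,C}.
\end{itemize}
Assertions (A) and (B) identify the strongest admissible point singularity.
For $p\ge p_m$, however, (B) covers no singular measure,
and we shall see that (A) is not sufficient when $p>p_m$.
To our knowledge, no necessary and sufficient condition was known for either problem
when $m\ne1$ and $p\ge p_m$.
We give such conditions here, for every $m>0$.

\subsection{Notation and definition of solutions}
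Throughout this paper
$$
q:=p-m+1>1,\qquad q':=\frac q{q-1},\qquad \alpha:=\frac2q,
\qquad\mbox{so that}\quad \alpha q'=\frac2{p-m}.
$$
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$, $m$, and $p$.
We write $a\asymp b$ if $ca\le b\le Ca$.
We identify a function $\phi$ with the measure $\phi\,dx$,
and $\sigma_E$ is the restriction of $\sigma\in\M$ to $E$.

Let $G$ be the Bessel kernel, with Fourier transform $(1+|\xi|^2)^{-\alpha/2}$.
For compact $K\subset\R^N$, set
$$
\Capa(K):=\inf\{\|f\|_{L^{q'}}^{q'}: f\ge0,\ G*f\ge1\mbox{ on }K\}.
$$
For $\mu\in\M$ and $R\in(0,\infty)$, let $[\mu]_R$ be the least $L\in[0,\infty]$ such that
$$
\mu(K)\le L\,R^{N-\frac2{p-m}}\Capa(R^{-1}K)\quad\mbox{for all compact }K.
$$
We put $[\mu]:=[\mu]_1$ and $[\mu]_\infty:=\sup_{R>0}[\mu]_R$.
To a time $T\in(0,\infty]$ we associate the length $R_T:=T^{\frac{p-m}{2(p-1)}}$.
Finally, with $\rho_j:=2^{-j}$ and $\beta>0$, we define the truncated Riesz potential
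$$
\I_\beta\sigma(x):=\sum_{j\ge0}\rho_j^{\beta-N}\sigma(B(x,\rho_j)),\qquad \I:=\I_\alpha.
$$

\begin{definition}
Let $u$ be a nonnegative measurable function in $S_T$.
\begin{itemize}
\item[{\rm(1)}] We call $u$ a solution to \eqref{E} if $u\in L^p_{\rm loc}(S_T)$
and the equation holds in the sense of distributions.
\item[{\rm(2)}] We call $u$ a solution to \eqref{P} if $u\in L^p_{\rm loc}(\R^N\times[0,T))$ and
\begin{equation}\label{weak}
\int\psi(\cdot,0)\,d\mu+\iint_{S_T}u^p\psi\,dx\,dt
=-\iint_{S_T}(u\,\partial_t\psi+u^m\Delta\psi)\,dx\,dt
\end{equation}
for all $\psi\in C_c^\infty(\R^N\times[0,T))$.
Solutions to \eqref{PA} are defined with $-u^p$ in place of $u^p$.
\end{itemize}
\end{definition}

\subsection{Main results}
We begin with the link between \eqref{E} and \eqref{P}, which is standard.

\begin{theorem}\label{T1}
If $u$ is a solution to \eqref{E} in $S_T$, then there is a unique $\mu\in\M$ such that
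$$
\operatorname*{ess\,lim}_{t\to+0}\int u(x,t)\varphi(x)\,dx=\int\varphi\,d\mu,
\qquad\varphi\in C_c(\R^N),
$$
and $u$ is a solution to \eqref{P} with this $\mu$.
\end{theorem}

The next two theorems are our main results.

\begin{theorem}\label{T2}
Let $m>0$ and $p>\max\{1,m\}$.
There are $c_*,C_*>0$, depending only on $N$, $m$, and $p$,
such that the following hold for all $\mu\in\M$ and $T\in(0,\infty]$.
\begin{itemize}
\item[{\rm(1)}] If \eqref{P} has a solution in $S_T$, then $[\mu]_{R_T}\le C_*$.
\item[{\rm(2)}] If $[\mu]_{R_T}\le c_*$, then \eqref{P} has a solution in $S_T$.
This solution is continuous in $S_T$ and satisfies $u(x,t)\le2t^{-1/(p-1)}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $m>0$, $p>\max\{1,m\}$, $\mu\in\M$, and $T\in(0,\infty]$.
Then \eqref{PA} has a solution in $S_T$ if and only if
$\mu(K)=0$ for every compact set $K$ with $\Capa(K)=0$.
\end{theorem}

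Theorem~\ref{T2} has the following consequences, in which no constants appear.

\begin{corollary}\label{C1}
Let $\mu\in\M$, and consider \eqref{P} with initial data $\kappa\mu$.
\begin{itemize}
\item[{\rm(1)}] It is locally solvable for some $\kappa>0$ if and only if $[\mu]<\infty$.
\item[{\rm(2)}] It is locally solvable for every $\kappa>0$ if and only if $[\mu]_R\to0$ as $R\to0$.
\item[{\rm(3)}] It is globally solvable for some $\kappa>0$ if and only if $[\mu]_\infty<\infty$.
\end{itemize}
In particular, these three classes of measures are the same as for
$\partial_tu=\Delta u+u^{p-m+1}$.
\end{corollary}

\begin{corollary}\label{C2}
Let $0\le d\le N$, and let $\mu\in\M\setminus\{0\}$ have compact support.
Assume that $\mu(B(x,\rho))\rho^{-d}$ is bounded above and away from zero
for $x\in\operatorname{supp}\mu$ and $0<\rho\le1$.
Then each of \eqref{P} and \eqref{PA} is locally solvable if and only if $d>N-2/(p-m)$.
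\end{corollary}

\begin{remark}{\rm
(1) Taking balls for $K$ in Theorem~\ref{T2}-(1) gives assertion (A); see \cite[Section~5.1]{AH}.
If $d=N-2/(p-m)>0$, the measures in Corollary~\ref{C2} satisfy the bound in (A)
after multiplication by a small constant. Yet no positive multiple of them is solvable.

(2) The condition $[\mu]<\infty$ means that the Bessel potential space $H^{\alpha,q'}$ embeds into $L^{q'}(\mu)$.
Equivalent conditions without capacities are given in \cite[Chapter~7]{AH} and \cite{MV}.

(3) For $m=1$, Theorems~\ref{T2} and \ref{T3} are known in substance \cite{BP84,BP85,N}.
We do not treat $p\le m$, the best values of $c_*$ and $C_*$, or uniqueness.}
\end{remark}

The existence proofs rest on the following estimate.
It involves only the projection of the data to $\R^N$, and its form is the same for all $m>0$.

\begin{theorem}\label{T4}
Let $r>m>0$ and $\beta:=2/(r-m+1)$.
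Let $u\in C^{2;1}(\overline{B(x,1)}\times[0,\tau])$ be positive,
let $f\ge0$ be continuous in this cylinder, and assume that $\partial_tu-\Delta u^m\le f$ there.
Set $\nu:=u(\cdot,0)+\int_0^\tau f(\cdot,t)\,dt$. Then
$$
\int_0^\tau u(x,t)^r\,dt\le
C\left(\I_\beta\nu(x)+\int_0^\tau\!\!\int_{B(x,1)}u^m\,dy\,dt\right)^{r-m+1},
$$
where $C$ depends only on $N$, $m$, and $r$.
\end{theorem}

Our necessary conditions develop an idea of Hisa and Ishige \cite{HI24},
who build on \cite{IS,MP}.
They use cut-off functions of all sizes, let the supports slide with the size,
and add up the contributions of the different sizes.
This produces the sharp logarithmic bound at one point without a representation formula for the heat kernel.
We let the supports run through a whole tree of cubes.
We also let the height of each support vary with a density $\lambda$ attached to the cube,
since mass of density $\lambda$ crosses a cube of side $\ell$ in time $\ell^2\lambda^{1-m}$.
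Lemma~\ref{overlap} shows that the contributions can still be added without loss.

Theorem~\ref{T4} is proved by an iteration of Kilpel\"ainen--Mal\'y type \cite{KM},
combined with the truncation estimates of Boccardo and Gallou\"et \cite{BG}.
Pointwise estimates for the porous medium equation in terms of parabolic potentials
were obtained in \cite{BDG,LS}.
We localize in space only, so no intrinsic time scale has to be chosen.
The estimate reduces \eqref{P} to an integral inequality in $\R^N$.
We treat that inequality as in the elliptic theory of \cite{KV,MV,PV}.

Section~2 contains lemmas on capacities and the proof of Theorem~\ref{T1}.
The necessary conditions are proved in Section~3, and Theorem~\ref{T4} in Section~4.
In Section~5 we construct solutions and prove the corollaries.

\section{Preliminaries and proof of Theorem~\ref{T1}}
The equations are invariant under the scaling
\begin{equation}\label{scale}
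u_R(x,t):=R^{\frac2{p-m}}u\bigl(Rx,R^{\frac{2(p-1)}{p-m}}t\bigr),\qquad
\mu^R(E):=R^{\frac2{p-m}-N}\mu(RE),
\end{equation}
and $[\mu^R]=[\mu]_R$.
The quantity $[\,\cdot\,]_R$ is subadditive and translation invariant.
Since $\|G\|_{L^1}=1$, we have $[dx]_R\le R^{2/(p-m)}$.
Dilations are isomorphisms of $H^{\alpha,q'}$,
so $[\mu]_R$ and $[\mu]_{R'}$ are comparable, with constants depending also on $R/R'$.

Let $\mathcal D$ be the set of half-open dyadic cubes $Q$ with side $\ell_Q\le1$, and set
$$
W\sigma(x):=\sum_{Q\in\mathcal D}\ell_Q^2\bigl(\ell_Q^{-N}\sigma(Q)\bigr)^{q-1}\chi_Q(x).
$$
We use Wolff's inequality (\cite{HW}, \cite[Section~4.5]{AH})
and the dual definition of capacity (\cite[Theorem~2.5.1]{AH}):
\begin{gather}
\|G*\sigma\|_{L^q}^q\asymp\int W\sigma\,d\sigma
=\sum_{Q\in\mathcal D}\ell_Q^{N+2}\bigl(\ell_Q^{-N}\sigma(Q)\bigr)^q,\label{wolff}\\
\Capa(K)^{1/q'}=\sup\{\sigma(K):\operatorname{supp}\sigma\subset K,\ \|G*\sigma\|_{L^q}\le1\}.\label{dual}
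\end{gather}
(If $\alpha q'>N$, then \eqref{wolff} is elementary,
both sides being comparable to $\sum_{\ell_Q=1}\sigma(Q)^q$.)
The behavior of $G$ near the origin gives
\begin{equation}\label{kernel}
\sum_{j\ge-2}\rho_j^{\alpha-N}\chi_{B(0,\rho_j)}\le CG.
\end{equation}

The next two lemmas are essentially known (see \cite{AH,FP,MV}).
We prove them in the form that we need.

\begin{lemma}\label{L21}
Let $\mu\in\M$.
\begin{itemize}
\item[{\rm(1)}] If $W\mu\le L$ $\mu$-a.e., then $[\mu]\le CL^{1/(q-1)}$.
\item[{\rm(2)}] If $\mu$ vanishes on compact sets of capacity zero, then $W\mu<\infty$ $\mu$-a.e.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{wolff} and \eqref{dual},
$\mu(K)\le\Capa(K)^{1/q'}(CL\mu(K))^{1/q}$. This proves (1).

For (2), let $K\subset\{W\mu=\infty\}$ be compact, and suppose that $\Capa(K)>0$.
By \eqref{wolff} and \eqref{dual} there is a probability measure $\sigma$ on $K$
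with $W\sigma<\infty$ $\sigma$-a.e.
The dyadic maximal inequality shows that
$H(x):=\sup_{Q\in\mathcal D,\,Q\ni x}\mu(Q)/\sigma(Q)$ is finite $\sigma$-a.e.
Hence $W\mu\le H^{q-1}W\sigma<\infty$ $\sigma$-a.e., a contradiction.
Thus $\Capa(K)=0$ and $\mu(K)=0$, and (2) follows by inner regularity.
\end{proof}

\begin{lemma}\label{L22}
Let $[\sigma]\le\delta$. Then, for $x\in\R^N$ and $0<\rho\le1$,
\begin{gather}
\sigma(B(x,\rho))\le C\delta\rho^{N-\frac2{q-1}},\qquad
\int_{B(x,\rho)}(\I\sigma)^q\,dy\le C\delta^q\rho^{N-\frac2{q-1}},\label{ball}\\
\I[(\I\sigma)^q](x)\le C\delta^{q-1}(\I\sigma(x)+\delta).\label{iter}
\end{gather}
\end{lemma}
\begin{proof}
Let $B$ be a ball and $f\ge0$ with $\|f\|_{L^{q'}}=1$.
The definition of capacity gives $\sigma(\{G*f>s\})\le\delta s^{-q'}$. Hence
$$
\int_BG*f\,d\sigma\le\int_0^\infty\min\{\sigma(B),\delta s^{-q'}\}\,ds
\le C\delta^{1/q'}\sigma(B)^{1/q}.
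$$
By duality,
\begin{equation}\label{test}
\|G*\sigma_B\|_{L^q}^q\le C\delta^{q-1}\sigma(B).
\end{equation}
Set $\theta_j:=\rho_j^{-N}\sigma(B(x,\rho_j))$ for $j\ge-1$.
If $B=B(x,\rho_j)$, then $G*\sigma_B\ge c\rho_j^\alpha\theta_j$ in $B$ by \eqref{kernel}.
Thus \eqref{test} yields $\theta_j\le C\delta\rho_j^{-2/(q-1)}$,
which is the first bound in \eqref{ball}. It follows that
\begin{equation}\label{tail}
\Sigma_j:=\sum_{i=-1}^j\rho_i^\alpha\theta_i\le C\delta\rho_j^{-\alpha/(q-1)}.
\end{equation}

Let $j\ge0$ and $B':=B(x,\rho_{j-1})$.
Splitting the series $\I\sigma$ at the index $j$, we obtain
$\I\sigma\le CG*\sigma_{B'}+C\Sigma_j$ in $B(x,\rho_j)$. By \eqref{test},
\begin{equation}\label{avg}
\rho_j^{-N}\int_{B(x,\rho_j)}(\I\sigma)^q\,dy\le C\delta^{q-1}\theta_{j-1}+C\Sigma_j^q.
\end{equation}
Together with \eqref{tail}, this gives the second bound in \eqref{ball}.
Since $\Sigma_j^q\le q\sum_{i=-1}^j\Sigma_i^{q-1}\rho_i^\alpha\theta_i$, \eqref{tail} also gives
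$$
\sum_{j\ge0}\rho_j^\alpha\Sigma_j^q
\le C\sum_{i\ge-1}\bigl(\rho_i^\alpha\Sigma_i^{q-1}\bigr)\rho_i^\alpha\theta_i
\le C\delta^{q-1}\sum_{i\ge-1}\rho_i^\alpha\theta_i
\le C\delta^{q-1}(\I\sigma(x)+\delta).
$$
We multiply \eqref{avg} by $\rho_j^\alpha$ and sum over $j$ to obtain \eqref{iter}.
\end{proof}

From now on we fix an integer $\gamma\ge\max\{p/(p-1),\,2p/(p-m)\}$. Then
\begin{equation}\label{gamma}
s^{\gamma-1}\le s^{\gamma/p}\quad\mbox{and}\quad s^{\gamma-2}\le s^{\gamma m/p}
\qquad\mbox{for }0\le s\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\tau$ be a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1_{\rm loc}(\R^N)$.
For $\psi\in C_c^\infty(\R^N\times[0,T))$ we have
\begin{equation}\label{tau}
\int u(\cdot,\tau)\psi(\cdot,\tau)\,dx+\int_\tau^T\!\!\int u^p\psi\,dx\,dt
=-\int_\tau^T\!\!\int(u\,\partial_t\psi+u^m\Delta\psi)\,dx\,dt.
\end{equation}
Take $\psi=\zeta^\gamma$, where $\zeta$ is a test function with $0\le\zeta\le1$.
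By \eqref{gamma} and Young's inequality, the right-hand side is at most
$\frac12\int_\tau^T\!\int u^p\psi+C_\zeta$.
Hence $u\in L^p_{\rm loc}(\R^N\times[0,T))$,
and $u(\cdot,\tau)$ is bounded in $L^1_{\rm loc}$ as $\tau\to0$.
Now \eqref{tau} shows that $u(\cdot,\tau)$ converges in the sense of distributions.
The limit is a measure $\mu\in\M$, and the convergence extends to $\varphi\in C_c(\R^N)$ by density.
Letting $\tau\to0$ in \eqref{tau}, we obtain \eqref{weak}.
\end{proof}

\section{Estimates of solvable initial data}
In this section we construct a test function whose cost is the capacity,
and deduce the necessary conditions.

\subsection{Cut-off functions on a tree of cubes}
For $a>0$, let $aQ$ be the cube concentric with $Q$ of side $a\ell_Q$.
We first choose the cubes and their densities.

\begin{lemma}\label{tree}
There is $c_0\in(0,1)$ with the following property.
For any compact $K\ne\emptyset$ and $\epsilon>0$, there are a finite family
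$\mathcal F\subset\mathcal D$ and numbers $\lambda_Q\in[c_0,\ell_Q^{-2/(q-1)}]$
such that $3Q\cap K\ne\emptyset$ for $Q\in\mathcal F$ and
$$
\sum_{Q\in\mathcal F}\ell_Q^2\lambda_Q^{q-1}\chi_{3Q}\ge\frac12\quad\mbox{on }K,\qquad
\sum_{Q\in\mathcal F}\ell_Q^{N+2}\lambda_Q^q\le C\Capa(K)+\epsilon.
$$
\end{lemma}
\begin{proof}
Choose continuous functions $\zeta_Q$ with $\chi_Q\le\zeta_Q\le\chi_{3Q}$.
For probability measures $\sigma$ on $K$, set
$$
\theta_Q(\sigma):=\ell_Q^{-N}\int\zeta_Q\,d\sigma,\qquad
\mathcal E_n(\sigma):=\sum_{\ell_Q\ge\rho_n}\ell_Q^{N+2}\theta_Q(\sigma)^q.
$$
This is a finite sum, so $\mathcal E_n$ is weakly continuous.
It attains its minimum $e_n>0$ at some $\sigma_n$.
Varying $\sigma_n$ towards the Dirac mass at $x$, we find
\begin{equation}\label{EL}
\sum_{\ell_Q\ge\rho_n}\ell_Q^2\theta_Q(\sigma_n)^{q-1}\zeta_Q(x)\ge e_n,\qquad x\in K.
\end{equation}
The numbers $e_n$ increase to some $e\in(0,\infty]$.
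A weak limit point $\sigma$ of $\{\sigma_n\}$ satisfies $\mathcal E_l(\sigma)\le e$ for every $l$.
By \eqref{wolff} and \eqref{dual}, $e^{-1/(q-1)}\le C\Capa(K)$.
Fix $n$ such that $e_n^{-1/(q-1)}\le C\Capa(K)+\epsilon$, and set
$$
\lambda_Q:=\min\bigl\{e_n^{-1/(q-1)}\theta_Q(\sigma_n),\ \ell_Q^{-2/(q-1)}\bigr\}
\quad\mbox{for }\ell_Q\ge\rho_n.
$$
Then $\sum\ell_Q^{N+2}\lambda_Q^q\le e_n^{-1/(q-1)}$.
Moreover, $\sum\ell_Q^2\lambda_Q^{q-1}\chi_{3Q}(x)\ge1$ for $x\in K$.
Indeed, either one term of this sum equals $1$, or \eqref{EL} applies.
The cubes with $\lambda_Q<c_0$ contribute at most $Cc_0^{q-1}$ to the sum,
which is at most $1/2$ for small $c_0$. We discard them.
\end{proof}

To each $Q\in\mathcal F$ we attach the box
$$
Z_Q:=5Q\times[0,\tau_Q),\qquad \tau_Q:=c_1\ell_Q^2\lambda_Q^{1-m}.
$$
The quantity $\ell_Q^2\lambda_Q^{1-m}$ is at most $c_0^{1-m}$ if $m\ge1$,
and at most $\ell_Q^{2(p-1)/(p-m)}\le1$ if $m<1$.
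Hence we can fix $c_1=c_1(N,m,p)>0$ so that $\tau_Q\le1/2$.
These boxes overlap heavily, but they behave as if they were disjoint.

\begin{lemma}\label{overlap}
For $b\in\{p-1,p-m\}$,
$$
\iint\Bigl(\sum_{Q\in\mathcal F}\lambda_Q^b\chi_{Z_Q}\Bigr)^{p/b}dx\,dt
\le C\sum_{Q\in\mathcal F}\ell_Q^{N+2}\lambda_Q^q.
$$
\end{lemma}
\begin{proof}
Fix $x$. Let $\mathcal F_j$ be the set of $Q\in\mathcal F$ with $x\in5Q$ and $2^j\le\lambda_Q<2^{j+1}$.
Let $n_j(t)$ be the number of $Q\in\mathcal F_j$ with $\tau_Q>t$,
and let $T_j$ be the largest $\tau_Q$ in $\mathcal F_j$ ($T_j:=0$ if $\mathcal F_j=\emptyset$).
In $\mathcal F_j$ we have $\tau_Q\asymp2^{j(1-m)}\ell_Q^2$,
and there are boundedly many cubes of each size.
Therefore $n_j(t)\le C(1+\log(T_j/t))$ for $t<T_j$, and
\begin{equation}\label{nj}
\int_0^\infty n_j(t)^{2p/b}\,dt\le CT_j.
\end{equation}

Set $Y(t):=\sum_j2^{jp}n_j(t)^{2p/b}$, so that $2^{jb/2}n_j\le Y^{b/(2p)}$ for all $j$.
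If $Y(t)>0$, let $J$ be the largest index with $n_J(t)\ge1$. Then
$$
\sum_j2^{jb}n_j\le Y^{b/(2p)}\sum_{j\le J}2^{jb/2}\le CY^{b/(2p)}2^{Jb/2}\le CY^{b/p}.
$$
By \eqref{nj},
$$
\int_0^\infty\Bigl(\sum_{Q\in\mathcal F}\lambda_Q^b\chi_{Z_Q}\Bigr)^{p/b}dt
\le C\sum_j2^{jp}T_j\le C\sum_{Q\in\mathcal F}\lambda_Q^p\tau_Q\chi_{5Q}(x).
$$
We integrate in $x$ and use $\lambda_Q^p\tau_Q=c_1\ell_Q^2\lambda_Q^q$.
\end{proof}

\begin{proposition}\label{cutoff}
Let $K\ne\emptyset$ be compact and $\epsilon>0$.
There are $\psi\in C_c^\infty(\R^N\times[0,1))$ and a function $F\ge0$ such that
$0\le\psi\le1$, $\psi(\cdot,0)=1$ on $K$, and
$$
|\partial_t\psi|\le\psi^{\frac1p}F^{p-1},\qquad|\Delta\psi|\le\psi^{\frac mp}F^{p-m},\qquad
\iint F^p\,dx\,dt\le C(\Capa(K)+\epsilon).
$$
The support of $\psi$ lies in a compact subset of $\R^N\times[0,1)$ that does not depend on $\epsilon$.
\end{proposition}
\begin{proof}
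Take smooth functions $\xi_Q$ with
$$
\chi_{3Q}\le\xi_Q\le\chi_{5Q},\qquad|\Delta\xi_Q|\le C\ell_Q^{-2},\qquad
|\nabla\xi_Q|^2\le C\ell_Q^{-2}\xi_Q.
$$
Take $\eta\in C_c^\infty([0,1))$ with $0\le\eta\le1$ and $\eta(0)=1$. Set
$$
\Phi(x,t):=\sum_{Q\in\mathcal F}\ell_Q^2\lambda_Q^{p-m}\xi_Q(x)\eta(t/\tau_Q),\qquad
D_b:=\sum_{Q\in\mathcal F}\lambda_Q^b\chi_{Z_Q}.
$$
Then $\Phi(\cdot,0)\ge1/2$ on $K$, and
$$
|\partial_t\Phi|\le CD_{p-1},\qquad|\Delta\Phi|\le CD_{p-m},\qquad|\nabla\Phi|^2\le C\Phi D_{p-m}.
$$
The last bound follows from the Cauchy--Schwarz inequality.

Let $h:\R\to[0,1]$ be smooth, with $h(0)=0$ and $h=1$ on $[1/2,\infty)$.
Set $\psi:=h(\Phi)^\gamma$.
The derivatives of $\psi$ vanish where $\Phi>1/2$. Hence \eqref{gamma} gives
$$
|\partial_t\psi|\le C\psi^{1/p}D_{p-1},\qquad|\Delta\psi|\le C\psi^{m/p}D_{p-m}.
$$
We take $F:=C\max\{D_{p-1}^{1/(p-1)},D_{p-m}^{1/(p-m)}\}$
and apply Lemmas~\ref{tree} and \ref{overlap}.
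\end{proof}

\subsection{Proofs of Theorem~\ref{T2}-(1) and of the necessity in Theorem~\ref{T3}}
\begin{proof}[Proof of Theorem~\ref{T2}-(1)]
The case $T=\infty$ follows from the case of finite $T$.
By \eqref{scale} we may then assume $T=1$.
We insert the function $\psi$ of Proposition~\ref{cutoff} into \eqref{weak}.
Young's inequality gives
$$
\mu(K)+\iint u^p\psi\le\iint\bigl(u\psi^{\frac1p}F^{p-1}+u^m\psi^{\frac mp}F^{p-m}\bigr)
\le\iint u^p\psi+C\iint F^p.
$$
Thus $\mu(K)\le C(\Capa(K)+\epsilon)$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{T3}]
Dilations preserve sets of capacity zero, so we may assume $T=1$.
Let $\Capa(K)=0$, and take $\psi_\epsilon$ and $F_\epsilon$ from Proposition~\ref{cutoff}.
The functions $\psi_\epsilon$ are supported in a fixed compact set $Z\subset\R^N\times[0,1)$, and
$$
\mu(K)\le\iint_Zu^p\psi_\epsilon+\|u\|_{L^p(Z)}\|F_\epsilon\|_{L^p}^{p-1}
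+\|u\|_{L^p(Z)}^m\|F_\epsilon\|_{L^p}^{p-m}.
$$
The last two terms tend to zero with $\epsilon$.
Since $\partial_t\psi_\epsilon\to0$ in $L^{p/(p-1)}$, we have $\psi_\epsilon\to0$ in measure.
The first term therefore tends to zero by dominated convergence, and $\mu(K)=0$.
\end{proof}

\section{Potential estimates integrated in time}
In this section we prove Theorem~\ref{T4}. Constants depend only on $N$, $m$, and $r$.
We may assume $x=0$. For $j\ge0$ and $\lambda\ge0$, set
\begin{gather*}
B_j:=B(0,\rho_j),\qquad\theta_j:=\rho_j^{-N}\nu(B_j),\\
V_\lambda(y):=\int_0^\tau(u(y,t)^m-\lambda^m)_+\,dt,\qquad
w_j(\lambda):=\rho_j^{-N-2}\int_{B_j}V_\lambda\,dy.
\end{gather*}

We start with two energy inequalities.
Let $g:=(u^m-\lambda^m)_+$ and $g_k:=\min\{g,k\}$ for $k>0$. Define
$$
P_k(s):=\int_0^s\min\{k^{-1}(z^m-\lambda^m)_+,1\}\,dz,\qquad
\Gamma_k(s):=\int_0^s\min\{k^{-1}z,1\}\,dz.
$$
Both functions take values in $[0,s]$.
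Let $0\le\zeta\in C_c^\infty(B_0)$.
We multiply the inequality for $u$ by $k^{-1}g_k\zeta=P_k'(u)\zeta$.
Since $k^{-1}g_k\nabla u^m=\nabla\Gamma_k(g)$, integration by parts gives, for $0<t\le\tau$,
\begin{equation}\label{energy}
\int P_k(u(\cdot,t))\zeta+\frac1k\int_0^t\!\!\int|\nabla g_k|^2\zeta
\le\int\zeta\,d\nu+\int_0^t\!\!\int\Gamma_k(g)\Delta\zeta.
\end{equation}
Letting $k\to0$, we obtain
\begin{equation}\label{mass}
\int(u(\cdot,t)-\lambda)_+\zeta\le\int\zeta\,d\nu+\int_0^t\!\!\int g\,\Delta\zeta.
\end{equation}

\begin{lemma}\label{step}
There is $L\ge1$ such that, for all $j\ge0$ and $\lambda\ge0$,
$$
w_{j+1}(\lambda+LM)\le\frac M2,\qquad\mbox{where}\quad M:=\theta_j+w_j(\lambda).
$$
\end{lemma}
\begin{proof}
Write $\rho=\rho_j$ and $B=B_{j+1}$. Note that $M>0$, since $u(\cdot,0)>0$.
Choose $\zeta\in C_c^\infty(B_j)$ with $0\le\zeta\le1$, $\zeta=1$ in $B$, and $|\Delta\zeta|\le C\rho^{-2}$.
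Then \eqref{energy} and \eqref{mass} give, for all $k>0$,
\begin{equation}\label{two}
\sup_{0<t\le\tau}\int_B(u(\cdot,t)-\lambda)_+\le CM\rho^N,\qquad
\int_0^\tau\!\!\int_B|\nabla g_k|^2\le CkM\rho^N.
\end{equation}
For $i\ge0$, set
$$
s_i:=\lambda+2^{i-1}LM,\qquad k_i:=s_i^m-\lambda^m,\qquad
E_i:=\{(y,t)\in B\times(0,\tau):u(y,t)>s_i\}.
$$
Since $(\lambda+2z)/(\lambda+z)\in[1,2]$ for $z>0$, we have
\begin{equation}\label{ratio}
2^{\min\{1,m\}}\le k_{i+1}/k_i\le2^{\max\{1,m\}}.
\end{equation}
By \eqref{two}, every time slice of $E_i$ has measure at most $C(2^iL)^{-1}\rho^N$.
This is at most $|B|/2$ if $L$ is large.

If $v\in H^1(B)$ and $|\{v\ne0\}|\le|B|/2$, then
$$
\int_Bv^2\le C|\{v\ne0\}|^{2/N}\int_B|\nabla v|^2.
$$
This follows from the Sobolev--Poincar\'e inequality in $W^{1,1}(B)$ for $v^2$ and H\"older's inequality.
We apply it at each time to $v=(g_{k_{i+1}}-k_i)_+$ and integrate in time.
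The function $v$ vanishes outside $E_i$ and equals $k_{i+1}-k_i$ on $E_{i+1}$.
By \eqref{two} and \eqref{ratio},
$$
k_{i+1}|E_{i+1}|\le C(2^iL)^{-2/N}M\rho^{N+2},\qquad i\ge0.
$$
Consequently,
$$
\int_0^\tau\!\!\int_B(u^m-s_1^m)_+\le\sum_{i\ge1}k_{i+1}|E_i|
\le C\sum_{i\ge1}k_i|E_i|\le CL^{-2/N}M\rho^{N+2}.
$$
Since $s_1=\lambda+LM$, the lemma follows by taking $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Define $\lambda_0:=0$ and
$$
M_j:=\theta_j+w_j(\lambda_j),\qquad\lambda_{j+1}:=\lambda_j+LM_j.
$$
Lemma~\ref{step} gives $M_{j+1}\le\theta_{j+1}+M_j/2$. Hence
\begin{equation}\label{lam}
\lambda_{j+1}=L\sum_{i\le j}M_i\le2L\Bigl(w_0(0)+\sum_{i\le j}\theta_i\Bigr).
\end{equation}
Since $u(\cdot,0)>0$, we have $\inf_j\theta_j>0$, and so $\lambda_j\to\infty$.

By \eqref{mass} with $t=\tau$, the continuous function $V_\lambda$ satisfies
$-\Delta V_\lambda\le\nu$ in $B_0$.
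The mean value inequality therefore yields
$$
V_{\lambda_j}(0)\le\frac1{|B_j|}\int_{B_j}V_{\lambda_j}\,dy+C\int_0^{\rho_j}s^{1-N}\nu(B(0,s))\,ds
\le C\sum_{i\ge j}\rho_i^2M_i.
$$
For $z\ge0$ we have
$z^r=\frac{r(r-m)}m\int_0^\infty\lambda^{r-m-1}(z^m-\lambda^m)_+\,d\lambda$.
Since $V_\lambda$ is nonincreasing in $\lambda$, it follows that
\begin{align*}
\int_0^\tau u(0,t)^r\,dt
&\le C\sum_{j\ge0}(\lambda_{j+1}^{r-m}-\lambda_j^{r-m})\sum_{i\ge j}\rho_i^2M_i
=C\sum_{i\ge0}\rho_i^2M_i\lambda_{i+1}^{r-m}\\
&\le C\sum_{i\ge0}(\rho_i^\beta\lambda_{i+1})^{r-m+1}
\le C\Bigl(\sum_{i\ge0}\rho_i^\beta\lambda_{i+1}\Bigr)^{r-m+1}.
\end{align*}
By \eqref{lam}, the last sum is at most $C(w_0(0)+\I_\beta\nu(0))$. This completes the proof.
\end{proof}

\section{Solvability}
We now construct solutions as limits of positive classical solutions.

\subsection{Preliminary lemmas}
Call $\phi$ \emph{regular} if it is smooth, bounded together with all its derivatives, and $\inf\phi>0$.
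We use two standard facts.
\begin{itemize}
\item[(R1)] For regular data, \eqref{P} and \eqref{PA} have unique maximal classical solutions
that are bounded and bounded away from zero on compact time intervals.
These solutions obey the comparison principle, and they continue as long as they stay bounded
(see \cite[Chapter~V]{LSU}).
\item[(R2)] Let $\Lambda,a>0$. The positive classical solutions of $\partial_tv=\Delta v^m+f$
in $B(0,2)\times(-2a,0]$ with $v,|f|\le\Lambda$ have a common modulus of continuity
in $B(0,1)\times[-a,0]$ (see \cite{D,S}).
\end{itemize}
Let $\omega_k(x):=k^N\omega(kx)$ be a standard nonnegative mollifier.

The main point of the next lemma is that no mass is created or lost at $t=0$ in the limit.

\begin{lemma}\label{compact}
Let $\mu\in\M$, $\epsilon_k\to0$, and let $T_k$ be nondecreasing with limit $T$.
Let $u_k$ be classical solutions to \eqref{P} (resp.~\eqref{PA}) in $\R^N\times[0,T_k]$
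with regular data $\phi_k=\omega_k*\mu+\epsilon_k$.
Assume that $u_k\le\Lambda t^{-1/(p-1)}$ with $\Lambda$ independent of $k$.
Assume also that, for some $\tau_0\in(0,T_1]$,
the functions $A_k:=\int_0^{\tau_0}u_k^p\,dt$ are equi-integrable on every ball.
Then a subsequence converges, locally uniformly in $S_T$ and in $L^p_{\rm loc}(\R^N\times[0,T))$,
to a solution to \eqref{P} (resp.~\eqref{PA}) with initial data $\mu$.
\end{lemma}
\begin{proof}
By (R2), a subsequence converges locally uniformly in $S_T$.
It suffices to show that, for every ball $B$,
\begin{equation}\label{noconc}
\lim_{\tau\to0}\sup_k\int_0^\tau\!\!\int_Bu_k^p\,dx\,dt=0.
\end{equation}
Indeed, the convergence then holds in $L^p_{\rm loc}(\R^N\times[0,T))$,
and we can pass to the limit in the weak formulation because $p>\max\{1,m\}$.

We apply Theorem~\ref{T4} with $r=2p$ and $f=u_k^p$.
The measures $\nu_k:=\phi_k+A_k$ are locally bounded uniformly in $k$.
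By H\"older's inequality, so are $\int_0^{\tau_0}u_k^m\,dt$. Hence
$$
\int_0^{\tau_0}u_k(x,t)^{2p}\,dt\le H_k(x)^{2p-m+1},\qquad x\in B,
$$
where $\{H_k\}$ is bounded in $L^1(B)$.
For $s>0$ and $\tau\le\tau_0$, the Cauchy--Schwarz inequality gives
$$
\int_0^\tau\!\!\int_Bu_k^p\,dx\,dt\le|B|\,\tau^{\frac12}s^{\frac{2p-m+1}2}+\int_{B\cap\{H_k>s\}}A_k\,dx.
$$
By Chebyshev's inequality and equi-integrability,
the last term is small for large $s$, uniformly in $k$. This proves \eqref{noconc}.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}-(2)}
\begin{proposition}\label{apriori}
There are $\delta,\tau_0\in(0,1)$, depending only on $N$, $m$, and $p$, with the following property.
If $\phi$ is regular and $[\phi]\le\delta$, then the classical solution to \eqref{P}
with data $\phi$ exists on $[0,\tau_0]$ and satisfies
$$
\int_0^{\tau_0}u(x,t)^p\,dt\le C(\I\phi(x)+\delta)^q,\qquad
u(x,t)\le2t^{-\frac1{p-1}}\quad(0<t\le\tau_0).
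$$
\end{proposition}
\begin{proof}
Let $T^*$ be the maximal existence time.
Set $U:=\I\phi+\delta$ and $A_\tau:=\int_0^\tau u^p\,dt$.
By Lemma~\ref{L22} there is $C_2$ such that, for $0<\rho\le1$,
\begin{equation}\label{U}
\I[U^q]\le C_2\delta^{q-1}U,\qquad\int_{B(x,\rho)}U^q\,dy\le C_2\delta^q\rho^{N-\frac2{p-m}}.
\end{equation}
Let $C_0$ be the constant of Theorem~\ref{T4} for $r=p$, and set $C_1:=2\cdot3^qC_0$.
We choose $\delta$, and then $\tau_0$, so small that
\begin{equation}\label{choice}
C_1C_2\delta^{q-1}\le1,\qquad C_1C_2\delta^q<c_2,\qquad
(\tau_0|B(0,1)|)^{1-\frac mp}(C_1C_2\delta^q)^{\frac mp}\le\delta.
\end{equation}
Here $c_2=c_2(N,m,p)>0$ is specified in Step~2.
Below, $\tau\le\tau_0$ and $\tau<T^*$.

\underline{Step 1.} We claim that $A_\tau\le C_1U^q$.
The function $X(\tau):=\sup_xA_\tau/U^q$ is continuous,
because $u$ is bounded on compact time intervals and $U\ge\delta$. Also $X(0)=0$.
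Assume that $X(\tau)\le C_1$. By \eqref{U}, \eqref{choice}, and H\"older's inequality,
$$
\I(\phi+A_\tau)\le2U,\qquad\int_0^\tau\!\!\int_{B(x,1)}u^m\,dy\,dt\le\delta\le U(x).
$$
Theorem~\ref{T4} then gives $A_\tau\le C_0(3U)^q$, that is, $X(\tau)\le C_1/2$.
The claim follows by continuity.

\underline{Step 2.} We use a standard rescaling argument.
Set $\Lambda:=\sup_{0<t\le\tau}t^{1/(p-1)}\|u(\cdot,t)\|_{L^\infty}$, and suppose that $\Lambda>2$.
Choose $(x_0,t_0)$ with $t_0\le\tau$ such that $z:=u(x_0,t_0)$ satisfies $t_0^{1/(p-1)}z\ge\Lambda/2$.
Then $z^{1-p}\le t_0\le1$, and so $\rho:=z^{-(p-m)/2}\le1$. The function
$$
v(y,s):=z^{-1}u(x_0+\rho y,\,t_0+z^{1-p}s),\qquad-\tfrac12\le s\le0,
$$
solves the same equation, with $v\le2^{1+1/(p-1)}$ and $v(0,0)=1$.
By (R2) there is $c_2=c_2(N,m,p)>0$ such that $\int_{-1/2}^0\int_{B(0,1)}v^p\ge c_2$.
In the original variables this gives
$$
\int_{B(x_0,\rho)}A_\tau\,dx\ge c_2\rho^{N-\frac2{p-m}},
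$$
which contradicts Step~1, \eqref{U}, and \eqref{choice}.
Hence $\Lambda\le2$. By (R1) we conclude that $T^*>\tau_0$, and both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}-(2)]
By \eqref{scale} we may assume $T=\tau_0$ or $T=\infty$.
If $c_*$ is small, then $[\mu]\le\delta/2$ in the first case,
and $[\mu]_R\le\delta/2$ for all $R$ in the second.
By translation invariance, $[\omega_k*\mu]_R\le[\mu]_R$.
Choose $\epsilon_k\downarrow0$ so that $\phi_k:=\omega_k*\mu+\epsilon_k$ satisfies $[\phi_k]\le\delta$,
and also $[\phi_k]_k\le\delta$ if $T=\infty$.
The functions $\phi_k$ are regular by \eqref{ball}.

We apply Proposition~\ref{apriori}, and its rescaled version if $T=\infty$.
The solution $u_k$ with data $\phi_k$ exists on $[0,T_k]$,
where $T_k=\tau_0$ or $T_k=\tau_0k^{2(p-1)/(p-m)}$, respectively.
It satisfies $u_k\le2t^{-1/(p-1)}$ there, and
$$
\int_0^{\tau_0}u_k^p\,dt\le C(\omega_k*\I\mu+1)^q.
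$$
By \eqref{ball} we have $\I\mu\in L^q_{\rm loc}$.
The right-hand side therefore converges in $L^1_{\rm loc}$ and is equi-integrable on balls.
Lemma~\ref{compact} provides the required solution.
\end{proof}

\subsection{Proof of the sufficiency in Theorem~\ref{T3}}
As in \cite{BP84}, we approximate $\mu$ from below. It suffices to treat $T=\infty$.
Let $\mu_n$ be the restriction of $\mu$ to $\{W\mu\le n\}\cap B(0,n)$.
By Lemma~\ref{L21}-(2), $\mu_n$ increases to $\mu$.
By \eqref{wolff} and \eqref{kernel}, $\I\mu_n\in L^q(\R^N)$.

Let $u_{n,k}$ be the classical solution to \eqref{PA} with data $\phi_{n,k}:=\omega_k*\mu_n+1/k$.
By comparison, it is global and
$$
u_{n,k}\le u_{n+1,k}\le((p-1)t)^{-\frac1{p-1}}.
$$
We test the equation with $\zeta(x)^\gamma$, where $\zeta\in C_c^\infty(\R^N)$ and $0\le\zeta\le1$.
By \eqref{gamma} and Young's inequality,
\begin{equation}\label{abs}
\int_0^\tau\!\!\int u_{n,k}^p\zeta^\gamma\,dx\,dt\le2\int\phi_{n,k}\zeta^\gamma\,dx+C_\zeta\tau,
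\qquad\tau>0.
\end{equation}
Thus $\{u_{n,k}\}$ is bounded in $L^p_{\rm loc}(\R^N\times[0,\infty))$.
Theorem~\ref{T4} with $r=p$ and $f=0$ now gives, on any ball $B$,
$$
\int_0^1u_{n,k}^p\,dt\le C(\omega_k*\I\mu_n+C_{B,\mu})^q.
$$
For fixed $n$ the right-hand side is equi-integrable on $B$.

By Lemma~\ref{compact} and a diagonal argument, there is one subsequence of $k$ along which,
for every $n$, $u_{n,k}$ converges to a solution $u_n$ with initial data $\mu_n$.
We have $u_n\le u_{n+1}$, and $\{u_n\}$ is bounded in $L^p_{\rm loc}(\R^N\times[0,\infty))$.
By monotone convergence, $u:=\lim u_n$ is a solution to \eqref{PA} with initial data $\mu$. \qed

\subsection{Proofs of Corollaries~\ref{C1} and \ref{C2}}
\begin{proof}[Proof of Corollary~\ref{C1}]
We have $[\kappa\mu]_R=\kappa[\mu]_R$, and finiteness of $[\mu]_R$ does not depend on $R\in(0,\infty)$.
Thus (1) and (3) follow from Theorem~\ref{T2}.
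If $\kappa\mu$ is locally solvable, then $[\mu]_R\le C_*/\kappa$ for all small $R$.
Conversely, if $[\mu]_R\to0$, then $\kappa[\mu]_R\le c_*$ for some $R$. This proves (2).
The last statement holds because $[\mu]_R$ depends only on $N$ and $p-m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Set $a:=2-(N-d)(q-1)$, so that $a>0$ if and only if $d>N-2/(p-m)$.

Let $a>0$. For $R\le1$ we have $W\mu^R\le C_\mu R^a\sum_{j\ge0}\rho_j^a$.
By Lemma~\ref{L21}-(1), $[\mu]_R$ is finite and tends to zero with $R$.
Theorems~\ref{T2} and \ref{T3} then provide solutions.

Let $a\le0$ and $K:=\operatorname{supp}\mu$.
At most $C_\mu\rho_j^{-d}$ dyadic cubes of side $\rho_j$ meet $K$.
By H\"older's inequality, every probability measure $\sigma$ on $K$ satisfies
$$
\sum_{\ell_Q=\rho_j}\ell_Q^{N+2}\bigl(\ell_Q^{-N}\sigma(Q)\bigr)^q\ge c_\mu\rho_j^a\ge c_\mu,
\qquad j\ge0.
$$
Hence $\Capa(K)=0$ by \eqref{wolff} and \eqref{dual}.
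Since $\mu(K)>0$, Theorems~\ref{T2} and \ref{T3} show that neither problem has a solution.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} D. R. Adams and L. I. Hedberg, {\it Function spaces and potential theory}, Springer, Berlin, 1996.
\bibitem{AD} D. Andreucci and E. DiBenedetto, On the Cauchy problem and initial traces for a class of evolution equations with strongly nonlinear sources, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 363--441.
\bibitem{AC} D. G. Aronson and L. A. Caffarelli, The initial trace of a solution of the porous medium equation, Trans. Amer. Math. Soc. 280 (1983), 351--366.
\bibitem{BP84} P. Baras and M. Pierre, Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures, Applicable Anal. 18 (1984), 111--149.
\bibitem{BP85} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.
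\bibitem{BCP} P. B\'enilan, M. G. Crandall, and M. Pierre, Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values, Indiana Univ. Math. J. 33 (1984), 51--87.
\bibitem{BN} M.-F. Bidaut-V\'eron and Q.-H. Nguyen, Pointwise estimates and existence of solutions of porous medium and $p$-Laplace evolution equations with absorption and measure data, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 675--705.
\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{BDG} V. B\"ogelein, F. Duzaar, and U. Gianazza, Porous medium type equations with measure data and potential estimates, SIAM J. Math. Anal. 45 (2013), 3283--3330.
\bibitem{BF} H. Brezis and A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, J. Math. Pures Appl. 62 (1983), 73--97.
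\bibitem{C} E. Chasseigne, Initial trace for a porous medium equation. I. The strong absorption case, Ann. Mat. Pura Appl. 179 (2001), 413--458.
\bibitem{D} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation, Indiana Univ. Math. J. 32 (1983), 83--118.
\bibitem{DP} G. Y. Diebou and N. C. Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.
\bibitem{FP} D. Feyel and A. de La Pradelle, Topologies fines et compactifications associ\'ees \`a certains espaces de Dirichlet, Ann. Inst. Fourier 27 (1977), 121--146.
\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983), 161--187.
\bibitem{HP} M. A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985), 145--158.
\bibitem{HI18} K. Hisa and K. Ishige, Existence of solutions for a fractional semilinear parabolic equation with singular initial data, Nonlinear Anal. 175 (2018), 108--132.
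\bibitem{HI24} K. Hisa and K. Ishige, Initial traces of solutions to a semilinear heat equation under the Dirichlet boundary condition, arXiv preprint, 2024.
\bibitem{IS} M. Ikeda and M. Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method, Nonlinear Anal. 182 (2019), 57--74.
\bibitem{IMS1} K. Ishige, N. Miyake, and R. Sato, Initial traces and solvability of the fast diffusion equation with power-type nonlinearity, arXiv preprint.
\bibitem{IMS2} K. Ishige, N. Miyake, and R. Sato, Initial traces and solvability of porous medium equation with power nonlinearity, arXiv preprint.
\bibitem{KV} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.
\bibitem{KP} S. Kamin and L. A. Peletier, Source-type solutions of degenerate diffusion equations with absorption, Israel J. Math. 50 (1985), 219--230.
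\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994), 137--161.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, and N. N. Ural'ceva, {\it Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, RI, 1968.
\bibitem{LS} V. Liskevich and I. I. Skrypnik, Pointwise estimates for solutions to the porous medium equation with measure as a forcing term, Israel J. Math. 194 (2013), 259--275.
\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, Ark. Mat. 33 (1995), 81--115.
\bibitem{MP} \`E. Mitidieri and S. I. Pokhozhaev, A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities, Tr. Mat. Inst. Steklova 234 (2001), 1--384.
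\bibitem{N} Q.-H. Nguyen, Potential estimates and quasilinear parabolic equations with measure data, Mem. Amer. Math. Soc. 291 (2023).
\bibitem{PV} N. C. Phuc and I. E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type, Ann. of Math. (2) 168 (2008), 859--914.
\bibitem{S} P. E. Sacks, Continuity of solutions of a singular parabolic equation, Nonlinear Anal. 7 (1983), 387--409.
\end{thebibliography}
\end{document}
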